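\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fq}{{{\mathbb F}_q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\tors}{_{\mathrm{tors}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\PP}{{\mathfrak P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Torsion in Rank 1 by Counting Roots]{Bounding Torsion in Rank~1 Drinfeld Modules by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen proved that the torsion of a rank~1 Drinfeld $A$-module over a degree $d$ extension of the fraction field of $A$ is bounded in terms of $A$ and $d$, and he used explicit class field theory to obtain the optimal bound $O(d\log\log d)$.
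We give a short proof of both statements, for every $A$: the generators of the torsion submodule are roots of a single polynomial of degree $O(d)$.
The proof needs no classification or normalization of rank~1 modules, and no information at places of bad reduction.
\end{abstract}

\maketitle

\section{The Conjecture and the Theorems}
\label{theorems}

By theorems of Mazur~\cite{mazur} over $\Q$ and Merel~\cite{merel} in general, the degree of a number field is enough to bound the number of rational torsion points on any elliptic curve over it.
In 1995, Poonen~\cite{poonen} took up the corresponding problem for Drinfeld modules and solved it in rank~1.
Our purpose is to give a simpler solution.

Let $K$ be a global function field with constant field $\Fq$, and let $A$ be the ring of its elements having no pole outside a fixed place $\infty$.
Finite extensions of $K$ are taken inside an algebraic closure $\Kbar$.
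Ideals of $A$ are always nonzero, and we write
$$|\mm|=\#(A/\mm), \qquad |a|=|aA|, \qquad \Phi(\mm)=\#(A/\mm)^\ast.$$
A rank $r$ Drinfeld $A$-module over a finite extension $L$ of $K$ is an $\Fq$-algebra homomorphism $a\mapsto\phi_a$ from $A$ to the $\Fq$-linear polynomials over $L$ under composition, such that for $a \ne 0$,
$$\phi_a(X)=aX+\cdots+c_aX^{|a|^r}, \qquad c_a\ne0.$$
It turns $L$ into an $A$-module, whose torsion submodule is written $({}^\phi L)\tors$.
The points of $\Kbar$ killed by an ideal $\fa$ form a module $\phi[\fa]\cong(A/\fa)^r$.
(See~\cite[\S2]{drinfeld} or~\cite[Chapter~13]{rosen}.)
This isomorphism is the only fact about Drinfeld modules that we will need for the upper bound.

\begin{conj}[{\cite[Conjecture~2]{poonen}}]
\label{ubc}
The size of $({}^\phi L)\tors$ is bounded in terms of $A$, $r$, and $[L:K]$ alone.
\end{conj}

Here is Poonen's main theorem in its strongest form~\cite[Theorems~1 and~8]{poonen}.

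\begin{theorem}
\label{main}
Conjecture~\ref{ubc} is true in rank~1.
More precisely, there is a constant $C$, depending only on $A$, such that every rank~1 Drinfeld $A$-module $\phi$ over an extension $L/K$ of degree $d$ satisfies
$$\#({}^\phi L)\tors\le C\,d\log\log(d+2).$$
For no $A$ can this order of growth be lowered.
\end{theorem}

We will obtain it by counting generators.
Fix once and for all a nonconstant $T\in A$, and put $n=|T|-1$.

\begin{theorem}
\label{roots}
Let $\phi$ be a rank~1 Drinfeld $A$-module over an extension $L/K$ of degree $d$, and let $\Delta=c_T$.
Let $x\in L$ be a torsion point with annihilator $\mm$, and let $f$ be the minimal polynomial of $\Delta x^n$ over $K$.
Then each of the $\Phi(\mm)$ generators of the submodule generated by $x$ is a root of $f(\Delta Y^n)$.
In particular,
$$\Phi(\mm)\le nd.$$
\end{theorem}

Poonen gives three proofs of uniform boundedness, each of which compares $\phi$ with a better model over a larger field.
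Two of them start from the finiteness of the set of rank~1 modules up to $\Kbar$-isomorphism, which comes from analytic uniformization, and then bound the torsion in a family of twists, by local fields or by adelic parallelotopes.
(The local one can start instead from the theorem that rank~1 modules have potential good reduction.)
Their bounds are exponential in $d$.
The third reaches $d\log\log d$, using sign normalization and Hayes's determination of the Galois groups of the torsion fields~\cite{hayes}.
Among later results, those of Ghioca~\cite{ghioca} and Ingram~\cite{ingram} control torsion in any rank in terms of bad reduction, and Breuer~\cite{breuer} finds the optimal growth for a fixed module of any rank from an open image theorem.
For rank~2, see~\cite{ahp} and~\cite{sakamoto}.

In our proof neither $\phi$ nor $L$ is changed, and no estimate is made at any place.
Theorem~\ref{roots} asserts an equation, and an equation can be checked modulo any infinite set of places.
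So we may discard every place at which $\phi$ is inconvenient, however many there are.
Uniformity enters only at the end, through the degree of a polynomial.

The ingredients have a long history.
Theorem~\ref{roots} can be extracted from Hayes's theory, and the congruence~\eqref{frobenius} below is the one behind the reciprocity laws of Carlitz~\cite{carlitz} and Hayes.
The way we use it imitates the proofs by reduction modulo primes that cyclotomic polynomials are irreducible, which go back to Dedekind (see~\cite{weintraub}); in that setting the shortcut through Dirichlet's theorem is folklore.
What we add is the observation that this argument applies directly to $\Delta x^n$, an isomorphism invariant of the pair $(\phi,x)$ analogous to a Weber function, and that the structure theory of rank~1 modules then becomes unnecessary.

Section~\ref{primes} contains the whole proof of Theorems~\ref{main} and~\ref{roots}.
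It quotes Dirichlet's theorem for $A$, but only for convenience: Section~\ref{classgroup} shows that the finiteness of the class group is enough.
Section~\ref{examples} gives examples of equality in Theorem~\ref{roots}.
Section~\ref{higher} explains why the method is confined to rank~1, and supplies short proofs of Poonen's companion results on potential good reduction and twists.

\section{Proofs using prime elements}
\label{primes}

Dirichlet's theorem for $A$ says that if $a$ is invertible modulo $\mm$, then infinitely many prime ideals of $A$ have a generator $\pi\equiv a\pmod\mm$.
(See~\cite[(A.10)]{bms}.)

\begin{proof}[Proof of Theorem~\ref{roots}]
Comparing leading coefficients in $\phi_T\circ\phi_a=\phi_a\circ\phi_T$ gives
\begin{equation}
\label{leading}
\Delta c_a^{\,n}=\Delta^{|a|} \qquad (a\ne0).
\end{equation}
Call a prime of $A$ \emph{good} if $x$, $\Delta^{-1}$, and the coefficients of $f$ and of all the $\phi_a$ are integral at every place above it.
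Since $A$ is a finitely generated $\Fq$-algebra, all but finitely many primes are good.
Above a good prime every $c_a$ is a unit, by~\eqref{leading}.

Let $y$ generate the same submodule as $x$.
By Dirichlet's theorem, $y=\phi_\pi(x)$ for generators $\pi$ of infinitely many good primes.
Take one such $\pi$, and reduce modulo a place of $L$ above it.
The zeros of the reduction of $\phi_\pi$, in an algebraic closure of the residue field, form a vector space over $A/\pi A$.
There are fewer than $|\pi|$ of them, because the reduced polynomial has degree $|\pi|$ and derivative zero.
So this vector space is $0$, which means that
\begin{equation}
\label{frobenius}
\phi_\pi(X)\equiv c_\pi X^{|\pi|}.
\end{equation}
By~\eqref{frobenius} and~\eqref{leading},
$$\Delta y^n\equiv\Delta c_\pi^{\,n}x^{n|\pi|}=(\Delta x^n)^{|\pi|}.$$
The coefficients of $f$ reduce into the field $A/\pi A$ of $|\pi|$ elements, so
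$$f(\Delta y^n)\equiv f(\Delta x^n)^{|\pi|}=0.$$
Thus $f(\Delta y^n)\in L$ vanishes at infinitely many places, and is therefore zero.
Finally, $\deg f\le d$, so $f(\Delta Y^n)$ has at most $nd$ roots.
\end{proof}

Only finitely many ideals satisfy $\Phi(\mm)\le nd$, since $\Phi$ is multiplicative and $\Phi(\pp^e)=|\pp|^{e-1}(|\pp|-1)$.
Hence $({}^\phi L)\tors\subset\phi[\fa]$ for an ideal $\fa$ depending only on $A$ and $d$, and this already proves Conjecture~\ref{ubc} in rank~1.
For the rate of growth we need the usual estimate for Euler's function (compare~\cite[Lemma~3]{poonen} and~\cite{breuer}), whose proof we include.
Implied constants depend only on $A$.

\begin{lemma}
\label{euler}
We have $|\mm|/\Phi(\mm)\ll\log\log(|\mm|+2)$.
The reverse estimate holds for the products $\mm_k$ of all primes of degree at most $k$.
\end{lemma}

\begin{proof}
There are $q^j/j+O(q^{j/2}/j)$ primes of degree $j$~\cite[Theorem~5.12]{rosen}.
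Hence, for $k \ge 1$,
$$\sum_{\deg\pp\le k}\frac1{|\pp|}=\log k+O(1),
\qquad\text{and}\qquad
\log\frac{|\mm|}{\Phi(\mm)}=\sum_{\pp\mid\mm}\frac1{|\pp|}+O(1).$$
Write $|\mm|=q^D$; we may assume $D\ge q$.
The last sum has at most $D$ terms.
Those with $|\pp|>D$ contribute at most $1$, and the others at most $\log\log_qD+O(1)$.
This gives the first assertion.
For the second, $|\mm_k|/\Phi(\mm_k)\gg k$, whereas $\log|\mm_k|\ll q^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As a submodule of $\phi[\fa]\cong A/\fa$, the module $({}^\phi L)\tors$ is isomorphic to $A/\mm$ for some $\mm$.
Theorem~\ref{roots} and Lemma~\ref{euler} give
$$|\mm|\ll d\log\log(|\mm|+2).$$
It follows that $|\mm|\ll d^2$, and putting this into the right side gives $|\mm|\ll d\log\log(d+2)$.

For optimality, fix any rank~1 module $\phi$ over a finite extension $L_0$ of $K$.
(One exists for every $A$; see~\cite{hayes}.)
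The field $L_k=L_0(\phi[\mm_k])$ is Galois over $L_0$, and its group embeds in $(A/\mm_k)^\ast$.
So $d_k=[L_k:K]\ll\Phi(\mm_k)$, and Lemma~\ref{euler} gives
$$d_k\log\log(d_k+2)\ll|\mm_k|\le\#({}^\phi L_k)\tors.$$
The upper bound shows that $d_k\to\infty$.
\end{proof}

\section{A proof using the class group}
\label{classgroup}

In the cyclotomic case, Landau~\cite{landau} avoids Dirichlet's theorem by representing a residue class by a product of large primes, and treating these one at a time.
We can do the same, once we have a substitute for $\Delta\phi_a(x)^n$ when $a$ is replaced by an ideal.
Keep the notation of Theorem~\ref{roots}, equation~\eqref{leading}, and the definition of a good prime.
For $z\in\Kbar$ put
$$u(z,\fa)=\prod_{t\in\phi[\fa]}\Delta\,(z+t)^n.$$
Part~(1) of the next lemma is a distribution relation of a familiar kind; see~\cite{gekeler} for a general theory.

\begin{lemma}
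\label{products}
These products have the following properties.
\begin{enumerate}
\item $u(z,a\fa)=u(\phi_a(z),\fa)$ for every nonzero $a\in A$.
\item As $\fa$ varies, $u(x,\fa)$ takes only finitely many values.
\item If $\pp$ is good, then $u(x,\pp\fa)\equiv u(x,\fa)^{|\pp|}$ at each place of $\Kbar$ above $\pp$, both sides being integral there.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Factoring $\phi_a$ and using~\eqref{leading}, we find
$$\Delta\phi_a(X)^n=\prod_{t\in\phi[aA]}\Delta\,(X+t)^n.$$
Now $\phi_a$ maps $\phi[a\fa]$ onto $\phi[\fa]$ with kernel $\phi[aA]$.
Group the factors of $u(z,a\fa)$ according to the cosets of this kernel.

(2) Let $\fb_1,\dots,\fb_h\subset A$ represent the ideal classes.
Choose a nonzero $a$ lying in all of them, and a point $z$ with $\phi_a(z)=x$.
Any ideal $\fa$ is of the form $\gamma\fb_i$ with $\gamma\in K^\ast$, and then $b=\gamma a$ lies in $A$.
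By~(1),
$$u(x,\fa)=u(z,a\fa)=u(z,b\fb_i)=u(\phi_b(z),\fb_i).$$
Since $z$ is torsion, there are finitely many possibilities for $\phi_b(z)$.

(3) Fix a place above $\pp$.
All torsion points are integral there, since each $\phi_a$ has integral coefficients and unit leading coefficient.
Let $N$ be the module of $\pp$-power torsion points that reduce to $0$.
Write $\pp^h=aA$.
The reduction of $\phi_a$ is divisible by $X^2$, so that of $\phi_{a^k}$ is divisible by $X^{2^k}$, and at least $2^k$ roots of the separable polynomial $\phi_{a^k}$ lie in $N$.
Thus $N$ is infinite, and contains points with annihilator $\pp^e$ for arbitrarily large $e$.
Such a point generates $\phi[\pp^e]$, so all $\pp$-power torsion reduces to $0$.
For $\fc$ prime to $\pp$ we have $\phi[\pp^e\fc]=\phi[\pp^e]\oplus\phi[\fc]$, and therefore $u(x,\pp^e\fc)\equiv u(x,\fc)^{|\pp|^e}$ for all $e \ge 0$.
This implies~(3).
\end{proof}

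\begin{proof}[Second proof of Theorem~\ref{roots}]
By Lemma~\ref{products}(2), there is a finite set $S$ of primes such that every $\pp\notin S$ is good and every nonzero value $f(u(x,\fa))$ is a unit above every $\pp\notin S$.
If $\pp\notin S$ and $f(u(x,\fa))=0$, then Lemma~\ref{products}(3) gives
$$f(u(x,\pp\fa))\equiv f(u(x,\fa))^{|\pp|}=0$$
above $\pp$, which forces $f(u(x,\pp\fa))=0$.
Starting from $u(x,A)=\Delta x^n$, we conclude that $f(u(x,\fa))=0$ whenever $\fa$ is prime to $S$.
By the Chinese remainder theorem, any generator $y$ of the submodule generated by $x$ is $\phi_a(x)$ for some nonzero $a$ prime to $S$.
By Lemma~\ref{products}(1), $u(x,aA)=u(y,A)=\Delta y^n$, so $f(\Delta y^n)=0$.
\end{proof}

\section{Examples}
\label{examples}

Let $A=\Fq[T]$, so that $n=q-1$.
Then the inequality $\Phi(\mm)\le(q-1)d$ is attained for every $\mm\ne A$.
Indeed, let $\lambda$ generate the $\mm$-torsion of the Carlitz module $TX+X^q$, and take
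$$L=K(\lambda^{q-1}),\qquad \phi_T(X)=TX+\lambda^{q-1}X^q.$$
The point $1$ has annihilator $\mm$.
The element $\lambda^{q-1}$ is separable over $K$, and its conjugates are $(q-1)$-th powers of generators of the Carlitz $\mm$-torsion, so $d\le\Phi(\mm)/(q-1)$.

For $L=K$ the inequality reads $\Phi(\mm)\le q-1$.
If $q>2$ this forces $\deg\mm\le1$, because $\Phi(\mm)\ge(q-1)^{\deg\mm}$.
If $q=2$ it forces $\mm$ to divide $T^2+T$.
These are exactly the annihilators of points that occur in Poonen's list~\cite[Theorem~9]{poonen}.

\section{Drinfeld modules of higher rank}
\label{higher}

In rank $r$, the vector space in the proof of Theorem~\ref{roots} is known only to have dimension less than $r$.
So~\eqref{frobenius} can fail when $r\ge2$, and we obtain no new case of Conjecture~\ref{ubc}.

For completeness we prove the results of~\cite{poonen} that hold in every rank, namely Theorems~3, 4, and~5 there.
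They were not used above.
The proof of the proposition is Poonen's local argument, except that we count points in $L$ itself and not in a field of good reduction.
This removes the rank from the bound.

\begin{prop}
\label{potential}
Let $\pp$ be a prime of $A$ and $a$ a nonzero element of $\pp$.
If $[L:K]=d$ and $\phi$ is a Drinfeld $A$-module over $L$ with potential good reduction at a place $\PP$ above $\pp$, then $\#({}^\phi L)\tors\le|a|^{2d}$.
\end{prop}

\begin{proof}
Let $v$ be the valuation at $\PP$, with $v(L^\ast)=\Z$, and let $k_\PP$ be its residue field.
By hypothesis there are an extension of $v$ to $\Kbar$ and an element $\lambda\in\Kbar^\ast$ such that $g(X)=\lambda\phi_a(\lambda^{-1}X)$ has integral coefficients and unit leading coefficient.
If $v(z)<0$ then $v(g(z))<v(z)$, and if $v(a)<v(z)<\infty$ then $v(g(z))=v(z)+v(a)$.
In both cases $z$ has infinite orbit under $g$.
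So a nonzero torsion point $x$ satisfies $0\le v(\lambda x)\le v(a)$.
With $j=\lceil-v(\lambda)\rceil$, it follows that $({}^\phi L)\tors$ injects into $\PP^j/\PP^{j+v(a)+1}$, whose order is at most $(\#k_\PP)^{2v(a)}\le|a|^{2d}$.
\end{proof}

A \emph{twist} of $\phi$ is a Drinfeld module of the form $\lambda^{-1}\phi\lambda$ with $\lambda\in\Kbar^\ast$.

\begin{cor}
Fix a Drinfeld $A$-module $\phi$ over $L$.
Its twists over extensions of $L$ of bounded degree have torsion of bounded size.
Up to $L$-isomorphism, only finitely many of its twists over $L$ have a nonzero torsion point in $L$.
\end{cor}

\begin{proof}
Choose a place where $\phi$ has good reduction.
Every twist has potential good reduction above it, so Proposition~\ref{potential} gives the first statement.
Consequently one ideal $\fa$ kills the $L$-rational torsion of all twists over $L$.
If such a twist $\psi=\lambda^{-1}\phi\lambda$ has a nonzero torsion point $x\in L$, then $t=\lambda x$ belongs to the finite set $\phi[\fa]\setminus\{0\}$, and $\psi$ is $L$-isomorphic to $x^{-1}\psi x=t^{-1}\phi t$.
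\end{proof}

\end{document}
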